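\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Two Tiers for Collective Upkeep: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Madsen and Shmaya's theorem that two
membership tiers suffice to optimally maintain a public good through in-kind
contributions. We replace each mechanism by a random variable in $[0,1]$. All
constraints but one then hold automatically, so the variable needs only two
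values. The proof uses no duality, no compactness of a space of measures, and no
extreme-point theory. We also show that the strict inequalities in the original
statement can fail, and we determine exactly when they hold.
\end{abstract}

\section{Introduction}

Many shared resources are kept in repair by the effort of their users. When users
privately know how much they value the resource and how much they dislike the work,
effort must be rewarded with access. In principle, the best arrangement could
involve a different level of access for every kind of user.

\citet{MS} (hereafter MS) show that it does not. Their main result on screening,
Theorem~2, says that some optimal mechanism offers at most two membership tiers.
Their proof, the only one we know of, attaches a multiplier to the condition that
repairs balance breakdowns. For a fixed multiplier and a fixed uptime, it solves a
monopoly problem with capped payments, using Helly's theorem and a classification
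of the extreme points of moment sets. It then returns to the original problem
through Sion's minimax theorem, treating separately the case in which no optimal
multiplier exists.

In this paper, we prove the result without any of these steps. After recalling the
model (Section~\ref{sec:model}), we describe a mechanism by one random variable
$X\in[0,1]$ (Section~\ref{sec:screening}). An agent is offered $X$ units of usage
for $1-X$ units of contribution, and accepts the realizations he likes. If uptime
is \emph{defined} to be $\E X$, then every constraint other than balance holds
automatically. What remains is to maximize one expectation subject to another, and
two values of $X$ are enough for that. The complete proof
(Section~\ref{sec:proofs}) uses only the left derivative of a convex function,
Fubini's theorem, and compactness of $[0,1]^3$.

We make no assumptions beyond those of MS. Their statement does need one
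correction. It asserts that the lower tier has strictly positive usage,
contribution and entry threshold, which is false if the good cannot be sustained or
if the optimum requires a free tier. We give an example of each kind, and we prove
the strict inequalities in all remaining cases.

\section{Model}\label{sec:model}

\subsection{Setting}

The public good is a machine with breakage rate $\rho>0$. Agents' types
$\theta\in\Theta$ are distributed according to a probability measure $\lambda$. A
bundle $(r,p)$ of usage and contribution is worth $r\,u(\theta)-p\,c(\theta)$ to
type $\theta$, where $u$ and $c$ are strictly positive and $\lambda$-integrable.
The ratio $\nu=u/c$ is the agent's \emph{valuation}. Its distribution may have
atoms, gaps or unbounded support.

\subsection{Design problem}

A \emph{screening mechanism} consists of measurable usage and contribution levels
$R,P:\Theta\to[0,1]$ and an \emph{uptime} $Q\in[0,1]$ such that, for all
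$\theta,\theta'\in\Theta$,
\begin{gather}
\rho\, Q=\int P\,\td\lambda, \tag{B}\label{B}\\
R(\theta)\le Q,\qquad P(\theta)\le 1-Q, \tag{S}\label{S}\\
R(\theta)u(\theta)-P(\theta)c(\theta)\ge 0, \tag{P}\label{P}\\
R(\theta)u(\theta)-P(\theta)c(\theta)\ge
R(\theta')u(\theta)-P(\theta')c(\theta). \tag{IC}\label{IC}
\end{gather}
These are the balance condition, the simplex bounds, participation, and incentive
compatibility. A screening mechanism is \emph{optimal} if it maximizes welfare
\[W(R,P)=\int (Ru-Pc)\,\td\lambda\]
among all screening mechanisms.

\subsection{Related models}

Both of our lemmas adapt known ideas, although we prove them in full. Our
contribution is the reduction of collective upkeep to a problem with a single
constraint, after which these two ideas are all that is needed.

\subsubsection{Information design}

MS (Section~2.4.2) point out that their model resembles persuasion with an
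endogenous prior $Q$. We turn that analogy into a proof: $X$ can be read as a
posterior probability that the machine works, as in \citet{KG}.
Lemma~\ref{le:represent} is a binary-state version of the equivalence between
persuasion mechanisms and experiments due to \citet{KMZL}, and it follows their
method of recovering a distribution from a convex payoff function; see also
\citet{GK}. It is also a rescaling of the familiar fact that selling mechanisms are
mixtures of posted prices \citep{Myerson}. Distributions of posteriors with an
endogenous steady-state prior appear in \citet{IXZ}.

\subsubsection{Optimization under moment constraints}

It is classical that an expectation can be maximized under one moment constraint
using two points of support; see, for example, \citet{Karr}. Our proof of this fact
(Lemma~\ref{le:two}) borrows its weights from the standard decomposition of a
mean-zero law into two-point mean-zero laws, on which see \citet{Pinelis}. Related
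bounds on support size appear in constrained persuasion \citep{LT,DS}, and
\citet{DRKL} bound the number of membership tiers in a model with money and
externalities.

\citet{LT} and \citet{DS} also warn that a maximizer of a Lagrangian need not
satisfy the relaxed constraint, and that restoring it can cost an extra point of
support. The proof in MS does not check that its two-tier maximizer satisfies
\eqref{B}. Our argument verifies \eqref{B} directly.

\section{Optimal screening mechanisms}\label{sec:screening}

\subsection{Characterizing the optimum}

\begin{definition}
A mechanism has a \emph{free tier} if the closure of its menu
$\{(R(\theta),P(\theta)):\theta\in\Theta\}$ contains a bundle $(r,0)$ with $r>0$.
\end{definition}

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(i)] Some optimal screening mechanism $(R^*,P^*,Q^*)$ has the form
\begin{equation}\label{tiers}
(R^*(\theta),P^*(\theta))=
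\begin{cases}
(Q^*,1-Q^*) & \text{if } \nu(\theta)\ge\bar\nu,\\
(\hat R,\hat P) & \text{if } \underline\nu\le\nu(\theta)<\bar\nu,\\
(0,0) & \text{if } \nu(\theta)<\underline\nu,
\end{cases}
\end{equation}
where $0\le\underline\nu\le\bar\nu\le\infty$, $0\le\hat R\le Q^*$,
$0\le\hat P\le 1-Q^*$, and $\hat R=Q^*$ if $\bar\nu=\infty$.
\item[(ii)] The parameters $\underline\nu,\hat R,\hat P$ in (i) can all be taken
strictly positive if and only if some optimal screening mechanism, of any form, has
positive uptime and no free tier.
\end{enumerate}
\end{theorem}

Theorem~2 of MS is part (i) with $\underline\nu,\hat R,\hat P>0$. Part (ii)
therefore yields their exact statement in every environment in which it is true.
Section~\ref{sec:boundary} shows that neither condition in (ii) is automatic.

\subsection{Mechanisms as lotteries}\label{sec:lotteries}

For $q\in[0,1]$, call the bundle $(q,1-q)$ the \emph{offer} $q$. Type $\theta$
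weakly prefers it to $(0,0)$ exactly when $q\ge\tau(\theta)$, where
\[\tau=\frac{c}{u+c}=\frac{1}{1+\nu}\in(0,1).\]
If all such types accept, then the welfare from the offer, and the excess of
contributions over those needed to sustain uptime $q$, are
\[
w(q)=\int\big(qu-(1-q)c\big)^+\,\td\lambda,
\qquad
b(q)=(1-q)\,\lambda(\tau\le q)-\rho\, q .
\]

A \emph{lottery} is a random offer $X\in[0,1]$. It is \emph{feasible} if
$\E b(X)\ge0$, \emph{optimal} if it maximizes $\E w(X)$ among feasible lotteries,
and \emph{binary} if it takes at most two values. Giving each type his expected
bundle from the offers he accepts defines
\begin{equation}\label{induced}
R_X(\theta)=\E\big[X\one_{[X\ge\tau(\theta)]}\big],\quad
P_X(\theta)=\E\big[(1-X)\one_{[X\ge\tau(\theta)]}\big],\quad
Q_X=\E X .
\end{equation}

We will show that a binary lottery induces an optimal mechanism. The three lines of
\eqref{tiers} are then the agents who accept both offers, only the better one, or
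neither. It matters here that uptime is left free. Fixing it would add a second
constraint, $\E X=Q$, and counting constraints would then allow three offers.

\begin{example}
MS illustrate their theorem with $\rho=1$, $c=1$, and $u$ uniform on
$\{5,1,0.1\}$. Their solution is induced by the lottery equal to $1/6$ with
probability $0.6$ and to $1/2$ with probability $0.4$. The first type accepts both
offers and gets $(0.3,0.7)$, the second accepts only $1/2$ and gets $(0.2,0.2)$,
and the third accepts neither.
\end{example}

\subsection{Boundary cases}\label{sec:boundary}

In the next two environments, no optimal mechanism has the form \eqref{tiers} with
strictly positive parameters.

\begin{example}[Zero uptime]
Take a single type with $u=c=1$, and let $\rho=2$. Then \eqref{B}, \eqref{P} and
\eqref{S} give $2Q=P\le R\le Q$. So $Q=0$, and $0<\hat R\le Q^*$ is impossible.
\end{example}

\begin{example}[Free tier]
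Let $\rho=1$, and take two equally likely types with $(u(H),c(H))=(3,1)$ and
$(u(L),c(L))=(15,15)$. Setting $Q=1/3$ and assigning $(1/3,2/3)$ to $H$ and
$(1/9,0)$ to $L$ gives a screening mechanism with welfare $1$.

Now take any screening mechanism and write $p=P(L)$. By \eqref{B}, $P(H)=2Q-p$.
By \eqref{S}, $3Q\le1+p$ and the payoff of $H$ is at most $Q+p$. Since $H$ does not
gain by imitating $L$, we have $3R(L)\le Q+2p$, so the payoff of $L$ is at most
$5Q-5p$. Hence
\[W(R,P)\le 3Q-2p\le 1-p\le 1 .\]
At any optimum all these inequalities are tight, so $L$ receives $(1/9,0)$. But if
$0<\hat P\le1-Q^*$, the only bundle in \eqref{tiers} with no contribution is
$(0,0)$.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}(i)}

For every lottery $X$, the triple \eqref{induced} clearly satisfies \eqref{S}. It
also satisfies \eqref{P} and \eqref{IC}, because each type accepts exactly the
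offers that give him a nonnegative payoff, and misreporting only changes the set of
offers he accepts. By Fubini's theorem,
\[
W(R_X,P_X)=\E w(X),\qquad \int P_X\,\td\lambda-\rho\,Q_X=\E b(X).
\]
So \eqref{induced} is a screening mechanism whenever $\E b(X)=0$. Our first lemma
goes in the other direction.

\begin{lemma}\label{le:represent}
For every screening mechanism $(R,P,Q)$, there is a feasible lottery $X$ with
$\E w(X)=W(R,P)$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let
\[
\ell_\theta(t)=(1-t)R(\theta)-tP(\theta),\qquad
V(t)=\sup_\theta\,\ell_\theta(t)^+ .
\]
By \eqref{S}, the slope $-R(\theta)-P(\theta)$ of each line $\ell_\theta$ lies in
$[-1,0]$. So $V$ is convex, nonincreasing and $1$-Lipschitz. Writing $V'_-$ for its
left derivative, $-V'_-$ is therefore a nonincreasing, left-continuous function
from $(0,1]$ to $[0,1]$. Hence there is a lottery $X$ with $\Pr(X\ge t)=-V'_-(t)$
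on $(0,1]$. Integrating, and using $V(1)=0$, we get
\begin{equation}\label{V}
V(t)=\E(X-t)^+ .
\end{equation}
In particular, $Q_X=V(0)\le Q$.

Fix $\theta$, and suppress it as an argument. This type's payoff from reporting
$\theta'$ is $(u+c)\,\ell_{\theta'}(\tau)$. So \eqref{P} and \eqref{IC} say that
$\ell_\theta$ touches $V$ from below at $\tau$. Comparing values and slopes there
gives
\begin{align*}
Ru-Pc&=(u+c)\,\E(X-\tau)^+=R_Xu-P_Xc,\\
R+P&\le -V'_-(\tau)=R_X+P_X .
\end{align*}
The first line integrates to $W(R,P)=\E w(X)$. It also shows that $R_X-R$ and
$P_X-P$ have the same sign, so the second line gives $P_X\ge P$. Therefore
$\E b(X)\ge\int P\,\td\lambda-\rho\,Q=0$.
\end{proof}

\begin{lemma}\label{le:two}
For every feasible lottery $X$ with values in an interval $D$, there is a feasible
binary lottery $Y$ with values in $D$ and $\E w(Y)\ge\E w(X)$.
\end{lemma}

\begin{proof}
Suppose not. Let $f=w-\E w(X)$, and split $D$ into $A=\{q\in D:b(q)\ge0\}$ and
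$N=D\setminus A$. Constant lotteries in $A$ are feasible, so $f<0$ on $A$. Thus $X$
lies in $N$ with positive probability, since $\E f(X)=0$. It also lies in $A$ with
positive probability, since $\E b(X)\ge0$.

For $q\in A$ and $q'\in N$, the lottery with weights proportional to $-b(q')$ on
$q$ and $b(q)$ on $q'$ is feasible. Hence
\[b(q)f(q')-b(q')f(q)<0 .\]
Integrate over $q\in A$ and $q'\in N$, each with respect to the law of $X$. Writing
$g_S=\E[g(X)\one_{[X\in S]}]$ and using $f_N=-f_A>0$, we reach the contradiction
\[0>b_Af_N-b_Nf_A=f_N\cdot\E b(X)\ge0. \qedhere\]
\end{proof}

Binary lotteries are described by two values and a probability, that is, by points
of $[0,1]^3$. The function $w$ is continuous because $u$ and $c$ are integrable.
The function $b$ is bounded and upper semicontinuous because distribution functions
are. So the feasible binary lotteries form a compact set, which contains the
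constant $0$, and some $X^*$ maximizes $\E w$ on this set. By Lemma~\ref{le:two},
$X^*$ is an optimal lottery.

Next, $\E b(X^*)=0$. Indeed, $b(1)<0$ implies $\E X^*<1$, and $w(q)\le q\,w(1)$
then implies $\E w(X^*)<w(1)$. If $\E b(X^*)$ were positive, replacing $X^*$ by $1$
with a small probability would preserve feasibility and raise welfare. Thus $X^*$
induces a screening mechanism $(R^*,P^*,Q^*)$, which is optimal by
Lemma~\ref{le:represent}.

Finally, let $q_1\le q_2$ be the smallest and largest points in the support of
$X^*$, and let $\alpha=\Pr(X^*=q_2)>0$. Then \eqref{induced} is \eqref{tiers} with
\begin{equation}\label{parameters}
\bar\nu=\frac{1-q_1}{q_1},\qquad
\underline\nu=\frac{1-q_2}{q_2},\qquad
(\hat R,\hat P)=\alpha\cdot(q_2,1-q_2),
\end{equation}
where $1/0=\infty$. These parameters satisfy the stated bounds. If
$\bar\nu=\infty$, then $q_1=0$, so $Q^*=\alpha q_2=\hat R$. \qed

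\subsection{Proof of Theorem~\ref{th:main}(ii)}

If the parameters in (i) are positive, then $Q^*\ge\hat R>0$ and
$1-Q^*\ge\hat P>0$. So the mechanism \eqref{tiers} itself has positive uptime and
no free tier.

Conversely, let $(R,P,Q)$ be optimal with $Q>0$ and no free tier. Construct $V$ and
$X$ as in Lemma~\ref{le:represent}. Then $\E w(X)=W(R,P)=\E w(X^*)$, so $X$ is an
optimal lottery. By \eqref{B} some type contributes, and by \eqref{P} his usage is
positive. Hence $\E X=V(0)>0$.

Suppose that $\delta=\Pr(X=1)$ is positive. Then $V(t)\ge(1-t)\delta$ by \eqref{V},
so for each $t\in(0,1)$ some type has $\ell_\theta(t)\ge(1-t)\delta/2$. This type
has $R(\theta)\ge\delta/2$ and $P(\theta)\le(1-t)/t$. Letting $t\to1$ produces a
free tier, a contradiction. So $X<1$ almost surely.

Since $w(0)=b(0)=0$ and $w\ge0$, conditioning on $X>0$ preserves feasibility and
does not lower welfare. Lemma~\ref{le:two} with $D=(0,1)$ now gives an optimal
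binary lottery with values in $(0,1)$. Using it as $X^*$ in the proof of (i) makes
all parameters in \eqref{parameters} strictly positive. \qed

\end{document}
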